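\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The entropy of determinantal measures is not concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Lyons that the Shannon entropy of a determinantal probability measure on a finite set is a concave function of its Hermitian kernel. On every set of at least five points, we exhibit a kernel whose entropy is strictly larger than that of its real part.

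The construction can be described in terms of the determinantal linear spanning forest of Kassel and L\'evy, for a rank $2$ local system with dihedral holonomy over a bouquet of loops. We express a second variation of the entropy as a signed average of logarithms of twisted Laplacian determinants, and we determine its sign by hand.

We deduce that the defect of concavity can be proportional to the number of points. Concavity also fails for determinantal linear processes, and for invariant kernels on every amenable group with an element of finite order at least five.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

In this paper, we use the determinant of a twisted Laplacian to answer a question about the entropy of determinantal measures. By a \emph{kernel} on a finite set $E$, we mean a Hermitian matrix $K$, indexed by $E$, with spectrum in $[0,1]$. A kernel defines a probability measure $\P_K$ on the subsets of $E$, under which the random subset $\X$ satisfies
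\[\P_K(T\subseteq \X)=\det K_T \quad\text{for all } T\subseteq E.\]
Here $K_T$ is the principal submatrix indexed by $T$. Writing $\P_K(S)$ for the probability that $\X=S$, we define the entropy of $K$ as
\[\Ent(K)=-\sum_{S\subseteq E}\P_K(S)\log \P_K(S).\]
On the basis of numerical calculations, Lyons conjectured in \cite{Lyons03} that any two kernels satisfy
\begin{equation}\label{eq:conj}
\Ent\Big(\frac{K_1+K_2}{2}\Big)\ge \frac{\Ent(K_1)+\Ent(K_2)}{2}.
\end{equation}
The conjecture is restated in his ICM address \cite[Conjecture 2.6]{Lyons14}, where kernels may be real or complex. We show that it is false.

The conjecture has a companion for stationary processes on $\Z^d$, due to Lyons and Steif \cite{LS}. Little is known about the exact value of the entropy in either setting; see \cite[Section 6]{LS} for bounds, and \cite{Meszaros} for its behaviour under local convergence. Some facts did point towards \eqref{eq:conj}. It holds for diagonal kernels. It holds when $K_1-K_2$ has rank $1$, because the measure is then an affine function on the segment $[K_1,K_2]$; special cases of this kind are the subject of a note of Gu \cite{Gu}. Moreover, $|\X|$ is distributed as a sum of independent Bernoulli variables, whose parameters are the eigenvalues of $K$. Its entropy is a concave function of these eigenvalues, by the solution of the Shepp--Olkin conjecture due to Hillion and Johnson \cite{HJ}.

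Our counterexample can be described in terms of the work of Kassel and L\'evy \cite{KL26} on local systems of higher rank over graphs. They interpret the product of the non-zero eigenvalues of the twisted Laplacian as the partition function of a random subspace, the \emph{determinantal linear spanning forest} (DLSF), whose support is described by a polymatroid. We add a small noise to the trace of one such forest. Up to an affine function of $|S|$, the logarithm of the probability of a set $S$ of edges then has a divergent part, given by the rank function of the polymatroid, and a finite part, given by the partition function of the DLSF on $S$. We find a deformation of the kernel for which the divergent part cancels, and the finite part has the sign opposite to that predicted by \eqref{eq:conj}.

\subsection{A family of kernels}

Let $n\ge 5$ and $E=\{0,\ldots,n-1\}$. For $e,e'\in E$, set $\theta_{ee'}=\pi(e-e')/n$ and
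\begin{equation}\label{eq:K}
K_{\delta,t}(e,e')=\delta\,\one_{e=e'}+\frac{2(1-2\delta)}{n}\cos\theta_{ee'}+\frac{2it}{n}\big(\sin\theta_{ee'}-\sin 3\theta_{ee'}\big).
\end{equation}
We assume throughout that
\begin{equation}\label{eq:range}
0<\delta\le \tfrac1n \quad\text{and}\quad -\delta\le t\le \delta.
\end{equation}
The eigenvalues of $K_{\delta,t}$ are $1-\delta\pm t$, $\delta\pm t$, and $\delta$ with multiplicity $n-4$, so that it is a kernel. Its complex conjugate is $K_{\delta,-t}$ and its real part is $K_{\delta,0}=\frac12(K_{\delta,t}+K_{\delta,-t})$.

\begin{theorem}\label{thm:main}
Let $n\ge5$. If $\delta$ is small enough and $0<t\le\delta/100$, then
\[\Ent(K_{\delta,t})=\Ent(K_{\delta,-t})>\Ent(K_{\delta,0}).\]
For $n=5$, this holds as soon as $\delta\le 10^{-6}$. In particular, the entropy is neither concave nor quasi-concave on the set of kernels on $n$ points.
\end{theorem}

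The effect is small, which may explain why it was not seen numerically. For $n=5$, $\delta=10^{-6}$ and $t=10^{-8}$, the difference of entropies lies between $7\cdot10^{-18}$ and $9\cdot 10^{-18}$. No step of the proof requires a computer.

\subsection{The second variation of the entropy}

We view $E$ as the set of loops of a graph with one vertex, and we take as holonomies the $n$ reflections of a regular $n$-gon. For $S\subseteq E$, let $Z(S)$ be the partition function of the DLSF on the subgraph formed by the loops of $S$. When $|S|\ge2$, it equals $\sum_{\{e,e'\}\subseteq S}\sin^2\theta_{ee'}$.

Let $C_k$ be the discrete circular unitary ensemble with $k$ points, and let $C_2'$ be a variant of $C_2$. These are the probability measures on $k$-subsets and on pairs given by
\begin{equation}\label{eq:Ck}
C_k(S)=\frac1{n^{k}}\prod_{\{e,e'\}\subseteq S}4\sin^2\theta_{ee'}\quad\text{and}\quad C'_2(\{e,e'\})=\frac{4}{n^{2}}\sin^2 2\theta_{ee'}.
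\end{equation}
For a signed measure $\mu$ and a function $F$ on the subsets of $E$, we write $\langle\mu,F\rangle=\sum_S\mu(S)F(S)$. Set
\begin{equation}\label{eq:gamma}
\gamma_n=\big\langle 4C_2-2C'_2-2C_3+C_4\,,\,\log Z\big\rangle.
\end{equation}

\begin{theorem}\label{thm:variation-intro}
For every $n\ge5$, we have
\[\lim_{\delta\to0}\ \frac12\,\frac{\partial^2}{\partial t^2}\Big|_{t=0}\Ent(K_{\delta,t})=\gamma_n>0.04.\]
\end{theorem}

The limit follows from the quantitative estimate of Theorem \ref{thm:variation}. The lower bound is proved in Propositions \ref{prop:five} and \ref{prop:six}.

\subsection{Other settings}

The failure of concavity persists in large systems, in the presence of a transitive symmetry, and for the determinantal linear processes of \cite{KL22}. The relevant definitions are recalled in Section \ref{sec:ext}.

\begin{theorem}\label{thm:ext}
1. There exists $c>0$ such that, for every $n\ge5$, some kernel $K$ on $n$ points satisfies $\Ent(K)\ge\Ent(\Re K)+cn$.

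2. Let $\Gamma$ be a countable amenable group with an element of finite order at least $5$. The mean entropy is not concave on the set of invariant kernels on $\Gamma$.

3. Let $V$ be a finite-dimensional complex inner product space, split into at least five non-zero orthogonal summands. The entropy of the determinantal linear process on $V$ is not a concave function of its kernel.
\end{theorem}

Two restricted forms of the question are not decided here. The first is \eqref{eq:conj} for real symmetric kernels. Our deformation does not change the measure to first order, and an irreducible real kernel with spectrum in $(0,1)$ has no real deformation with this property \cite{BMRU}. The second is the conjecture of Lyons and Steif on $\Z^d$, a group without torsion.

\subsection{Organization of the paper}

Section \ref{sec:det} gathers the facts about determinantal measures that we use. Section \ref{sec:local} describes the dihedral local system and relates it to the kernel $K_{\delta,0}$. We expand the entropy in Section \ref{sec:deform}, and we bound $\gamma_n$ and prove Theorem \ref{thm:main} in Section \ref{sec:sign}. Section \ref{sec:ext} contains the proof of Theorem \ref{thm:ext}.

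\section{Determinantal measures}\label{sec:det}

\subsection{Classical formulas}

The measure $\P_K$ depends only on the principal minors of $K$, which are real. It is therefore unchanged if $K$ is replaced by its complex conjugate, or by $UKU^*$ with $U$ diagonal and unitary.

The following facts are standard, see \cite[Sections 2.2, 2.3 and 2.5]{Lyons14} and \cite[Theorem 7]{HKPV}.

\begin{proposition}\label{prop:classical}
Let $K$ be a kernel on $E$.

1. If $1$ is not an eigenvalue of $K$ and $L=K(\id-K)^{-1}$, then $\P_K(S)=\det(\id-K)\det L_S$.

2. Let $(\chi_j)$ be an orthonormal basis of $\C^E$. For a set $J$ of indices, let $P_J$ be the determinantal measure whose kernel is the orthogonal projection on the span of $(\chi_j)_{j\in J}$. Then $P_J$ is carried by the sets $S$ with $|S|=|J|$, and for such sets,
\[P_J(S)=\big|\det(\chi_j(e))_{e\in S,\,j\in J}\big|^2=P_{J^c}(E\setminus S).\]

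3. If $K\chi_j=\lambda_j\chi_j$ for all $j$, then $\P_K=\E[P_{\J}]$, where the random set $\J$ contains each index $j$ independently with probability $\lambda_j$.
\end{proposition}

\subsection{Fourier modes}

Let us return to $E=\{0,\ldots,n-1\}$. For every odd integer $j$, set
\[\chi_j(e)=n^{-1/2}\exp(i\pi je/n).\]
This vector depends only on the class of $j$ modulo $2n$, which we call a \emph{mode}. The $n$ modes give an orthonormal basis of $\C^E$. Let $\Pi_j$ be the orthogonal projection on $\C\chi_j$, with entries $\frac1n\exp(ij\theta_{ee'})$. Then \eqref{eq:K} reads
\begin{equation}\label{eq:Kspec}
K_{\delta,t}=\delta\,\id+(1-2\delta)(\Pi_{-1}+\Pi_1)+t\,(\Pi_{-3}-\Pi_{-1}+\Pi_1-\Pi_3).
\end{equation}

From now on, $P_J$ refers to this basis. By the Vandermonde formula, the measures \eqref{eq:Ck} are, for every odd $j$,
\begin{equation}\label{eq:CP}
C_k=P_{\{j,\,j+2,\,\ldots,\,j+2k-2\}}\quad\text{and}\quad C'_2=P_{\{j,\,j+4\}}.
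\end{equation}
In particular, $C_0$ is the Dirac mass at the empty set.

We will need one moment of these measures. For $S\subseteq E$, set $\sigma(S)=\sum_{e\in S}\exp(2i\pi e/n)$.

\begin{lemma}\label{lem:moment}
For $1\le k\le n-1$, we have $\langle C_k,|\sigma|^2\rangle=1$.
\end{lemma}

\begin{proof}
Let $\Pi=\Pi_1+\Pi_3+\ldots+\Pi_{2k-1}$, and let $z$ be the diagonal matrix with entries $z_e=\exp(2i\pi e/n)$. Then
\[\langle C_k,|\sigma|^2\rangle=k+\sum_{e,e'}z_e\overline{z_{e'}}\big(\Pi(e,e)\Pi(e',e')-|\Pi(e,e')|^2\big)=k+|\Tr(z\Pi)|^2-\Tr(z\Pi z^*\Pi).\]
Since $z\chi_j=\chi_{j+2}$, the first trace is $0$ and the second is $k-1$.
\end{proof}

\section{A dihedral local system}\label{sec:local}

We use the language of \cite{KL26}. The example is small enough for all the identities that we need to be checked directly.

\subsection{The twisted Laplacian of a bouquet}

Consider the graph with one vertex and $n$ loops, indexed by $E$, each with weight $\frac14$. Over it, consider the vector bundle with fibre $\C^2$, and the connection $h$ whose holonomy along $e$ is the reflection
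\[h_e=\id-2u_eu_e^*,\quad\text{where}\quad u_e=\begin{pmatrix}\cos(\pi e/n)\\ \sin(\pi e/n)\end{pmatrix}.\]
A section is a vector $f\in\C^2$, and its covariant derivative is
\[(d_hf)(e)=f-h_ef=2\langle u_e,f\rangle u_e.\]
Thus $d_h$ takes its values in the sum over $e\in E$ of the lines $\C u_e$. Taking the weights into account, the vectors $2u_e$ form an orthonormal basis of this sum, which we use to identify it with $\C^E$. The map $d_h$ becomes the $n\times2$ matrix with rows $u_e^*$. Since $\langle u_e,u_{e'}\rangle=\cos\theta_{ee'}$, we have
\begin{equation}\label{eq:proj}
\tfrac2n\,d_hd_h^*=\Pi_{-1}+\Pi_1.
\end{equation}
This is the orthogonal projection on the space of exact $1$-forms. Accordingly, $C_2$ is the law of the trace of the DLSF of this local system, seen as a set of edges.

\begin{definition}
For $S\subseteq E$, the twisted Laplacian of the subgraph with edge set $S$ is
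\[\Delta_h^S=\frac14\sum_{e\in S}(\id-h_e)^*(\id-h_e)=\sum_{e\in S}u_eu_e^*.\]
We denote by $\varrho(S)$ its rank and by $Z(S)$ the product of its non-zero eigenvalues.
\end{definition}

By \cite[Sections 5 and 6]{KL26}, $\varrho$ is the rank function of the polymatroid of the local system, and $Z(S)$ is the partition function of the DLSF on $S$.

\begin{lemma}\label{lem:Z}
We have $\varrho(S)=\min(|S|,2)$. If $|S|\le1$, then $Z(S)=1$. If $|S|\ge2$, then
\[Z(S)=\sum_{\{e,e'\}\subseteq S}\sin^2\theta_{ee'}=\frac{|S|^2-|\sigma(S)|^2}{4}.\]
\end{lemma}

\begin{proof}
The case $|S|\le1$ is clear. Otherwise, the Cauchy--Binet formula expresses $\det\Delta_h^S$ as the sum over pairs of $\det(u_e,u_{e'})^2=\sin^2\theta_{ee'}$, and these terms are positive. The last equality follows from $|\sigma(S)|^2=|S|+2\sum_{\{e,e'\}\subseteq S}\cos2\theta_{ee'}$.
\end{proof}

\subsection{The characteristic polynomial as a weight}

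Let us set
\[\tau=\frac{2(1-2\delta)}{n\delta^2},\quad\text{so that}\quad 1+\frac{n\tau}2=\Big(\frac{1-\delta}{\delta}\Big)^2.\]

\begin{proposition}\label{prop:weight}
For all $S\subseteq E$,
\[\P_{K_{\delta,0}}(S)=\delta^{|S|+2}(1-\delta)^{n-|S|-2}\det\big(\id+\tau\Delta_h^S\big).\]
\end{proposition}

\begin{proof}
The kernel $K_{\delta,0}$ acts by $1-\delta$ on the range of $d_h$, and by $\delta$ on its orthogonal complement. Hence $\det(\id-K_{\delta,0})=\delta^2(1-\delta)^{n-2}$. By \eqref{eq:proj}, the matrix $L$ of Proposition \ref{prop:classical} is
\[L=\frac{\delta}{1-\delta}\,(\id+\tau\,d_hd_h^*).\]
Let $B$ be formed by the rows of $d_h$ indexed by $S$. Then $B^*B=\Delta_h^S$, and the result follows from $\det(\id+\tau BB^*)=\det(\id+\tau B^*B)$.
\end{proof}

The logarithm of this weight,
\[F(S)=\log\det\big(\id+\tau\Delta_h^S\big)=\log\big(1+\tau|S|+\tau^2\det\Delta_h^S\big),\]
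splits as announced in the introduction.

\begin{lemma}\label{lem:F}
For all $S\subseteq E$, we have $0\le F(S)\le4\log\frac1\delta$ and
\[F(S)=\varrho(S)\log\tau+\log Z(S)+\eta(S),\quad\text{with}\quad 0\le\eta(S)\le\tfrac13n^4\delta^2.\]
\end{lemma}

\begin{proof}
The function $F$ is non-decreasing and vanishes on the empty set. Since $\sigma(E)=0$, we have $F(E)=2\log(1+\frac{n\tau}2)=4\log\frac{1-\delta}\delta$. This gives the first assertion.

By \eqref{eq:range}, we have $\tau^{-1}\le n\delta^2\le1$. If $S$ is empty, then $\eta(S)=0$. If $|S|=1$, then $\eta(S)=\log(1+\tau^{-1})\le n\delta^2$. If $|S|\ge2$, then $Z(S)\ge\sin^2(\pi/n)\ge4/n^2$, so that
\[0\le\eta(S)=\log\Big(1+\frac{|S|\tau^{-1}+\tau^{-2}}{Z(S)}\Big)\le\frac{(n+1)n^3\delta^2}{4}\le\frac{n^4\delta^2}3.\qedhere\]
\end{proof}

\section{Imaginary deformations}\label{sec:deform}

In this section, $n$ and $\delta$ are fixed, and we write $p_t=\P_{K_{\delta,t}}$. As $K_{\delta,-t}$ is the complex conjugate of $K_{\delta,t}$, we have
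\begin{equation}\label{eq:even}
p_{-t}=p_t.
\end{equation}

\subsection{Expansion of the measure}

Let $M=\{-3,-1,1,3\}$ be the set of modes affected by the deformation, and let
\[\varepsilon_{-3}=1,\quad\varepsilon_{-1}=-1,\quad\varepsilon_1=1,\quad\varepsilon_3=-1\]
be the signs with which they appear in \eqref{eq:Kspec}. For $I\subseteq M$, set $\varepsilon_I=\prod_{j\in I}\varepsilon_j$. For every set $J$ of modes, define the finite difference
\[\nabla_IP_J=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}P_{(J\setminus I)\cup I'}.\]
It depends on $J$ only through $J\setminus I$.

Let $\mu_t$ be the law of the random set $\J$ that Proposition \ref{prop:classical} attaches to $K_{\delta,t}$. Under $\mu_0$, this set is obtained from $J_0=\{-1,1\}$ by changing the status of each mode independently with probability $\delta$. Passing from $\mu_0$ to $\mu_t$ adds $t\varepsilon_j$ to the probability that $j\in M$ is present, and subtracts it from the probability that $j$ is absent. Expanding the product over $j\in M$, we find
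\[p_t=\sum_{I\subseteq M}t^{|I|}\varepsilon_I\,\E_{\mu_0}[\nabla_IP_{\J}].\]
By \eqref{eq:even}, the coefficients of the odd powers of $t$ vanish. Therefore,
\begin{equation}\label{eq:pt}
p_t=p_0+t^2q+t^4r,\quad\text{with}\quad q=\sum_{I\subseteq M,\,|I|=2}\varepsilon_I\,\E_{\mu_0}[\nabla_IP_{\J}]\quad\text{and}\quad r=\E_{\mu_0}[\nabla_MP_{\J}].
\end{equation}
The main part of $q$ is obtained by replacing $\J$ with $J_0$.

\begin{lemma}\label{lem:q0}
The signed measure $q_0=\sum_{I\subseteq M,\,|I|=2}\varepsilon_I\nabla_IP_{J_0}$ is equal to
\[q_0=-C_0+2C_1-4C_2+2C'_2+2C_3-C_4.\]
It satisfies $\langle q_0,\varrho\rangle=0$ and $\langle q_0,\log Z\rangle=-\gamma_n$.
\end{lemma}

\begin{proof}
Using \eqref{eq:CP}, we list the six terms.
\[
\begin{array}{c|c|l}
I&\varepsilon_I&\nabla_IP_{J_0}\\ \hline
\{-1,1\}&-1&C_2-2C_1+C_0\\
\{-3,3\}&-1&C_4-2C_3+C_2\\
\{1,3\}\text{ and }\{-3,-1\}&-1&C_3-C_2-C'_2+C_1\\
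\{-3,1\}\text{ and }\{-1,3\}&+1&C_3-2C_2+C_1
\end{array}
\]
Adding them gives the formula for $q_0$. By Lemma \ref{lem:Z}, we have $\langle q_0,\varrho\rangle=2+2(-4+2+2-1)=0$. By the same lemma, $\log Z$ vanishes on sets with at most one element, so that the last equality is \eqref{eq:gamma}.
\end{proof}

The symmetry \eqref{eq:even} also implies that the relative entropy $D(p_t\|p_0)=\sum_Sp_t(S)\log\frac{p_t(S)}{p_0(S)}$ is of order $t^4$.

\begin{lemma}\label{lem:KL}
We have $0\le D(p_t\|p_0)\le10\,t^4/\delta^2$.
\end{lemma}

\begin{proof}
Set $\bar\mu=\frac12(\mu_t+\mu_{-t})$. By \eqref{eq:even}, the Markov kernel $J\mapsto P_J$ sends $\bar\mu$ to $p_t$, and it sends $\mu_0$ to $p_0$. The data processing inequality, followed by $\log x\le x-1$, yields
\[D(p_t\|p_0)\le D(\bar\mu\|\mu_0)\le\E_{\mu_0}\Big[\Big(\frac{\bar\mu(\J)}{\mu_0(\J)}-1\Big)^2\Big].\]
Let $v=\delta(1-\delta)$. For $j\in M$, let $\lambda_j\in\{\delta,1-\delta\}$ be the eigenvalue of $K_{\delta,0}$ on $\chi_j$, and set $\xi_j=\varepsilon_j(\one_{j\in\J}-\lambda_j)/v$. Under $\mu_0$, these four variables are independent and centred, with variance $1/v$. Moreover, $\mu_t(\J)/\mu_0(\J)=\prod_{j\in M}(1+t\xi_j)$. Hence
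\[\frac{\bar\mu(\J)}{\mu_0(\J)}-1=t^2\sum_{\{j,j'\}\subseteq M}\xi_j\xi_{j'}+t^4\prod_{j\in M}\xi_j.\]
The seven products are orthogonal, so that the second moment of this variable is $6t^4v^{-2}+t^8v^{-4}$. Since $v\ge\frac45\delta$ and $|t|\le\delta\le\frac15$, the first term is at most $9.4\,t^4/\delta^2$ and the second at most $0.1\,t^4/\delta^2$.
\end{proof}

\subsection{Expansion of the entropy}

We can now state the quantitative form of the limit in Theorem \ref{thm:variation-intro}.

\begin{theorem}\label{thm:variation}
For all $n\ge5$ and all $\delta$ and $t$ satisfying \eqref{eq:range},
\[\big|\Ent(K_{\delta,t})-\Ent(K_{\delta,0})-\gamma_nt^2\big|\le t^2\Big(96\,n\delta\log\frac1\delta+2n^4\delta^2+\frac{10\,t^2}{\delta^2}\Big).\]
\end{theorem}

\begin{proof}
The measure $p_0$ has full support, and
\[\Ent(K_{\delta,t})-\Ent(K_{\delta,0})=-\langle p_t-p_0,\log p_0\rangle-D(p_t\|p_0).\]
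By Proposition \ref{prop:weight}, the difference $\log p_0(S)-F(S)$ is an affine function of $|S|$. The mean of $|S|$ under $p_t$ is $\Tr\,K_{\delta,t}$, which does not depend on $t$. We may therefore replace $\log p_0$ by $F$, and \eqref{eq:pt} gives
\begin{equation}\label{eq:exact}
\Ent(K_{\delta,t})-\Ent(K_{\delta,0})=-t^2\langle q_0,F\rangle-t^2\langle q-q_0,F\rangle-t^4\langle r,F\rangle-D(p_t\|p_0).
\end{equation}
Let us examine the four terms in turn, with the notation $\ell=\log\frac1\delta$.

By Lemmas \ref{lem:F} and \ref{lem:q0}, we have $\langle q_0,F\rangle=-\gamma_n+\langle q_0,\eta\rangle$. As $q_0$ is the difference of two positive measures of mass $6$, it follows that
\[|\langle q_0,F\rangle+\gamma_n|\le2n^4\delta^2.\]

For non-empty $I$, the measure $\nabla_IP_J$ is the difference of two positive measures of mass $2^{|I|-1}$. Since $0\le F\le4\ell$, we have
\begin{equation}\label{eq:crude}
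|\langle\nabla_IP_J,F\rangle|\le2^{|I|+1}\ell.
\end{equation}
If $|I|=2$, then $\nabla_IP_{\J}=\nabla_IP_{J_0}$ unless $\J\setminus I\ne J_0\setminus I$, an event of $\mu_0$-probability at most $(n-2)\delta$. Summing over the six pairs $I$, we get
\[|\langle q-q_0,F\rangle|\le6\cdot(n-2)\delta\cdot16\ell=96(n-2)\delta\ell.\]

Next, \eqref{eq:crude} with $I=M$ gives $t^2|\langle r,F\rangle|\le32t^2\ell\le32\delta\ell$. The second and third terms of \eqref{eq:exact} thus contribute at most $96\,n\delta\ell\,t^2$ in absolute value. The fourth is bounded by Lemma \ref{lem:KL}.
\end{proof}

\section{The sign of the second variation}\label{sec:sign}

Let us write $A_k=\langle C_k,\log Z\rangle$ and $A'_2=\langle C'_2,\log Z\rangle$, so that
\[\gamma_n=4A_2-2A'_2-2A_3+A_4.\]

\subsection{The case of five loops}

\begin{proposition}\label{prop:five}
With $\varphi=\frac12(1+\sqrt5)$, we have
\[\gamma_5=\frac1{\sqrt5}\log\Big(\varphi^6\,\frac{15-\sqrt5}{15+\sqrt5}\Big)-\log\frac{44}{15}=0.0807\ldots\]
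In particular, $\gamma_5>0.079$.
\end{proposition}

\begin{proof}
There are five pairs at distance $1$ in $\Z/5\Z$ and five at distance $2$. For a pair $S$, we have $\sigma(E\setminus S)=-\sigma(S)$, so that $Z(E\setminus S)=\frac54+Z(S)$ by Lemma \ref{lem:Z}. The complement of two consecutive modes consists of three consecutive modes, so that $C_3(E\setminus S)=C_2(S)$ by Proposition \ref{prop:classical}. From $\sin^2\frac\pi5=\frac{5-\sqrt5}8$ and $\sin^2\frac{2\pi}5=\frac{5+\sqrt5}8$, we obtain the following values.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
\text{distance}&Z(S)&Z(E\setminus S)&5\,C_2(S)&5\,C'_2(S)\\ \hline
1&\frac{\sqrt5}4\varphi^{-1}&\frac{15-\sqrt5}8&\frac12\big(1-\frac1{\sqrt5}\big)&\frac12\big(1+\frac1{\sqrt5}\big)\\
2&\frac{\sqrt5}4\varphi&\frac{15+\sqrt5}8&\frac12\big(1+\frac1{\sqrt5}\big)&\frac12\big(1-\frac1{\sqrt5}\big)
\end{array}
\]
Every set with four elements has $|\sigma|=1$, hence $Z=\frac{15}4$. Therefore,
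\begin{align*}
A_2&=\log\frac{\sqrt5}4+\frac{\log\varphi}{\sqrt5},&A_3&=\frac12\log\frac{55}{16}+\frac1{2\sqrt5}\log\frac{15+\sqrt5}{15-\sqrt5},\\
A'_2&=\log\frac{\sqrt5}4-\frac{\log\varphi}{\sqrt5},&A_4&=\log\frac{15}4,
\end{align*}
and the formula follows. Since $\varphi^6=9+4\sqrt5$, the argument of its first logarithm exceeds $13.27$. Its first term is thus larger than $1.156$, whereas $\log\frac{44}{15}<1.077$.
\end{proof}

\begin{remark}\rm
Following the table in the proof of Lemma \ref{lem:q0}, one can write
\[\gamma_n=A_2+(A_4-2A_3+A_2)+2(A_2-A'_2).\]
The three terms come respectively from the removal of two modes, the addition of two modes, and the exchange of one mode for another. For $n=5$, they are approximately $-0.366$, $-0.414$ and $0.861$. The last one would vanish if all the bases of the polymatroid had the same weight, as do the spanning trees of an unweighted graph. Here the weight $Z(\{e,e'\})=\frac14\det(\id-h_eh_{e'})$ depends on the holonomy, and this dependence is what defeats concavity.
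\end{remark}

\subsection{The case of six loops or more}

\begin{proposition}\label{prop:six}
For all $n\ge6$, we have $\gamma_n>0.04$.
\end{proposition}

\begin{proof}
Let us start with the pairs. For $m\in\{1,2\}$, consider the continuous periodic function
\[g_m(\theta)=(1-\cos m\theta)\log\big(4\sin^2\tfrac\theta2\big),\qquad g_m(0)=0.\]
By \eqref{eq:Ck}, the numbers $A_2+\log4$ and $A'_2+\log4$ are the averages of $g_1$ and $g_2$ over the $n$ points $2\pi e/n$. The Fourier coefficient of index $k$ of $\log(4\sin^2\frac\theta2)$ is $-1/|k|$ for $k\neq0$, and $0$ for $k=0$. Hence
\[\widehat g_m(0)=\frac1m\quad\text{and}\quad\widehat g_m(k)=\frac{m^2}{|k|(k^2-m^2)}\ \text{ for }|k|>m.\]
These coefficients are summable, so that the average of $g_m$ over the $n$ points is $\sum_{k\in n\Z}\widehat g_m(k)$. We find
\[4A_2-2A'_2=3-4\log2+\sum_{k\in\{n,2n,\ldots\}}\Big(\frac8{k(k^2-1)}-\frac{16}{k(k^2-4)}\Big).\]
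For $k\ge6$, the summand is at least $(8-18)/k^3$. As $\sum_{j\ge1}j^{-3}<1.203$, we conclude that
\begin{equation}\label{eq:pairs}
4A_2-2A'_2\ge3-4\log2-0.056.
\end{equation}

For triples, Jensen's inequality and Lemmas \ref{lem:moment} and \ref{lem:Z} give
\begin{equation}\label{eq:triples}
A_3\le\log\langle C_3,Z\rangle=\log\frac{9-1}4=\log2.
\end{equation}

Finally, for $|S|=4$, set $y(S)=|\sigma(S)|^2/16$. Then $Z=4(1-y)$, and $\langle C_4,y\rangle=\frac1{16}$ by Lemma \ref{lem:moment}. We bound the mean of $-\log(1-y)$ in two parts. On $[0,\frac34]$, convexity gives $-\log(1-y)\le2y$, so that the sets with $y\le\frac34$ contribute at most $\frac18$. For the other sets, we apply the arithmetic-geometric mean inequality to the six factors in \eqref{eq:Ck}:
\[C_4(S)\le\frac1{n^4}\Big(\frac{4Z(S)}6\Big)^6=\frac1{n^4}\Big(\frac{8(1-y(S))}3\Big)^6.\]
There are at most $n^4/24$ such sets, and $s\mapsto s^6\log\frac1s$ is increasing on $(0,\frac14]$. Their contribution is thus at most $\frac1{24}(\frac23)^6\log4<0.006$. Hence
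\begin{equation}\label{eq:quadruples}
A_4\ge\log4-0.131.
\end{equation}

Combining \eqref{eq:pairs}, \eqref{eq:triples} and \eqref{eq:quadruples}, we get $\gamma_n\ge3-4\log2-0.187$. Since $3-4\log2>0.2274$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equality of entropies follows from \eqref{eq:even}. For $0<t\le\delta/100$, Theorem \ref{thm:variation} gives
\[\Ent(K_{\delta,t})-\Ent(K_{\delta,0})\ge t^2\Big(\gamma_n-96\,n\delta\log\frac1\delta-2n^4\delta^2-0.001\Big).\]
By Propositions \ref{prop:five} and \ref{prop:six}, the right-hand side is positive for $\delta$ small enough. If $n=5$ and $\delta\le10^{-6}$, the three error terms add up to less than $0.008$, and the right-hand side exceeds $0.07\,t^2$.
\end{proof}

\subsection{Smaller sets}

The definition of $\gamma_n$ makes sense for $n=4$. In this case $A_2=-\frac12\log2$, $A'_2=-\log2$, $A_3=\log2$ and $A_4=\log4$, so that $\gamma_4=0$. We do not know whether \eqref{eq:conj} holds on four points. On three points, no counterexample can consist of a kernel and its complex conjugate.

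\begin{proposition}
If $|E|\le3$, then every kernel $K$ on $E$ satisfies $\Ent(K)\le\Ent(\Re K)$.
\end{proposition}

\begin{proof}
Adding points that are never occupied, we may assume that $E=\{1,2,3\}$. Let us write $K=R+iB$ with $R$ and $B$ real and $B\ne0$. By continuity, we may assume that the spectrum of $R$ lies in $(0,1)$. Let $b=(B_{23},B_{31},B_{12})$ and $s=\langle b,Rb\rangle/\|b\|^2\in[0,1]$. The kernels $K$ and $R$ have the same diagonal, and
\[\det K_{\{e,e'\}}=\det R_{\{e,e'\}}-B_{ee'}^2,\qquad\det K=\det R-s\|b\|^2.\]
Define the numbers $a_T$ by $\log\P_R(S)=\sum_{T\subseteq S}a_T$. Then
\[\langle\P_K-\P_R,\log\P_R\rangle=-\sum_{\{e,e'\}}B_{ee'}^2\big(a_{\{e,e'\}}+s\,a_E\big).\]
By Proposition \ref{prop:classical} and the Hadamard--Fischer inequality, $\log\P_R$ is submodular. Thus $a_{\{e,e'\}}\le0$ and $a_{\{e,e'\}}+a_E\le0$, and the right-hand side is non-negative. Gibbs' inequality now gives $\Ent(K)\le-\langle\P_K,\log\P_R\rangle\le\Ent(R)$.
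\end{proof}

\section{Large sets, groups and linear processes}\label{sec:ext}

We prove the three assertions of Theorem \ref{thm:ext} in order. In each case, $\delta$ and $t$ are chosen as in Theorem \ref{thm:main}.

\subsection{Large sets}

The measure of a block-diagonal kernel is a product measure, so that its entropy is the sum of the entropies of the blocks. On $n\ge5$ points, let $K$ consist of $\lfloor n/5\rfloor$ copies of the five-point kernel $K_{\delta,t}$, with $\delta=10^{-6}$ and $t=10^{-8}$, completed by zeros. Then
\[\Ent(K)-\Ent(\Re K)\ge0.07\,t^2\lfloor n/5\rfloor\ge0.007\,t^2\,n.\]
This is the first assertion.

\subsection{Invariant kernels}

Let $\Gamma$ be a countable amenable group. An \emph{invariant kernel} is a positive contraction $K$ of the complex space $\ell^2(\Gamma)$ which commutes with left translations. Its \emph{mean entropy} is the Kolmogorov--Sinai entropy of the associated process. It is the limit of $\Ent(K_\Lambda)/|\Lambda|$ as $\Lambda$ runs through any two-sided F\o lner sequence.

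Let $g\in\Gamma$ have finite order $n\ge5$. For $s\in[-t,t]$, consider the kernel on $n$ points
\[K'_s(e,e')=\exp(i\theta_{ee'})\,K_{\delta,s}(e,e').\]
It is conjugate to $K_{\delta,s}$ by a diagonal unitary matrix, and so has the same entropy. Since all modes are odd, $K'_s(e,e')$ depends only on $e-e'$ modulo $n$. We can therefore define an invariant kernel, which is an affine function of $s$, by
\[\widetilde K_s(x,y)=\begin{cases}K'_s(0,m)&\text{if }x^{-1}y=g^m\text{ with }0\le m<n,\\0&\text{otherwise.}\end{cases}\]
It is block-diagonal, with one copy of $K'_s$ on each left coset of $\langle g\rangle$. Replacing each F\o lner set $\Lambda$ by $\Lambda\langle g\rangle$ adds only $o(|\Lambda|)$ elements, so that we may use F\o lner sets which are unions of cosets. The mean entropy of $\widetilde K_s$ is thus $\Ent(K_{\delta,s})/n$, and the second assertion follows from Theorem \ref{thm:main}.

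\subsection{Determinantal linear processes}

Let $V=V_0\oplus\ldots\oplus V_{m-1}$ be an orthogonal splitting into $m\ge5$ non-zero summands. According to \cite{KL22}, the determinantal linear process of a positive contraction of $V$ is sampled as follows. One picks independent uniform orthonormal bases of the summands, samples the determinantal subset of the resulting basis of $V$, and takes its span. The law of this subspace has a density $\rho$ with respect to $\nu=\bigotimes_e\nu_e$, where $\nu_e$ is the invariant measure which gives mass $\binom{\dim V_e}{k}$ to the set of $k$-dimensional subspaces of $V_e$. We define the \emph{entropy} of the process as $-\int\rho\log\rho\;\mathrm{d}\nu$. When all summands are lines, this is $\Ent$.

Let us choose unit vectors $v_e\in V_e$ for $0\le e\le4$. We let a five-point kernel $K$ act on their span, and extend it by $0$. In bases $(b_{e,a})_a$ of these five summands, its entries are
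\[\langle b_{e,a},v_e\rangle\,K(e,e')\,\langle v_{e'},b_{e',a'}\rangle.\]
A principal minor of this matrix vanishes if it uses two vectors of the same summand. If it uses one vector $b_{e,a_e}$ for each $e\in T$, it equals $\det K_T\prod_{e\in T}|\langle b_{e,a_e},v_e\rangle|^2$.

The process can therefore be obtained by sampling $\X$ under $\P_K$ and then choosing, independently for each $e\in\X$, a line $Q$ of $V_e$ with density $\rho_e(Q)=\cos^2(Q,\C v_e)$ with respect to $\nu_e$. Its entropy is
\[\Ent(K)-\sum_{e=0}^4K(e,e)\int\rho_e\log\rho_e\;\mathrm{d}\nu_e,\]
where each integral is over the lines of $V_e$ and is finite. The diagonal of $K_{\delta,t}$ does not depend on $t$, and the third assertion follows from Theorem \ref{thm:main}. \qed

\end{document}
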